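\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
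\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\WGP}{\mathcal{WGP}}
\newcommand{\WGI}{\mathcal{WGI}}
\newcommand{\XYZ}{(\mathcal{X},\mathcal{Y},\mathcal{Z})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\resdim}{\operatorname{resdim}}
\newcommand{\FID}{\operatorname{FID}}
\newcommand{\FPD}{\operatorname{FPD}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\modu}{\mathsf{mod}}
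\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title[Model structures on relative Gorenstein categories]{Model structures on relative Gorenstein categories without finite global Gorenstein dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Mendoza and P\'erez constructed a hereditary abelian model structure on every category that is strongly Gorenstein relative to a G-admissible triple. We remove the word ``strongly'' for Grothendieck categories with a generator of finite projective dimension, and so for all module categories. The description of the homotopy category is unchanged, and the weak equivalences do not depend on the triple. The original description of the cofibrant, fibrant and trivial objects holds exactly in the strongly Gorenstein case. Examples show that neither assumption on the ambient category can be omitted. The proof rests on an extension of the Gorenstein injective model structure of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek to every hereditary cotorsion pair generated by a set.
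\end{abstract}

\maketitle

\section*{Introduction}

This article examines how much finiteness is needed to construct model structures from Gorenstein objects relative to a G-admissible triple.

Such triples $\XYZ$ were introduced by Estrada, Mendoza and P\'erez \cite{EMP} in order to relativize the Gorenstein categories of Beligiannis and Reiten \cite{BR} and the model structures of Hovey \cite{Hovey}. Put $\omega:=\cX\cap\cY$ and $\nu:=\cY\cap\cZ$. An abelian category $\cC$ is \emph{$\XYZ$-Gorenstein} when $\id(\omega)$ and $\pd(\nu)$ are finite. It is \emph{strongly} $\XYZ$-Gorenstein when, moreover, both relative global Gorenstein dimensions are finite. The main theorem of that paper, \cite[Thm.~4.41]{EMP}, says that in the strong case
\begin{equation}\tag{$*$}\label{eq:star}
({}^\perp\cY,\ \cI^{<\infty},\ \omega^\perp)
\end{equation}
lists the cofibrant, trivial and fibrant objects of a hereditary abelian model structure. Its homotopy category is the stable category $\Gor_\omega/{\sim}$ of the $\omega$-Gorenstein objects of Christensen, Estrada and Thompson \cite{CET}. The theorem also assumes that the objects of $\nu$ have finite injective dimension relative to $\omega$. This is automatic, because $\nu\subseteq\cY\subseteq\omega^\perp$.

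The real restriction is the word ``strongly''. As we shall see, it forces the objects of finite projective dimension and those of finite injective dimension to coincide, whichever triple is used. Our main result removes it.

\begin{thmA}
Let $\cC$ be a Grothendieck category with a generator of finite projective dimension. If $\cC$ is $\XYZ$-Gorenstein, then it has a unique hereditary abelian model structure whose cofibrant objects are those admitting an $\omega$-coresolution, and whose fibrant objects are those admitting an $\omega$-resolution. Its homotopy category is equivalent to $\Gor_\omega/{\sim}$, and its weak equivalences do not depend on the triple. It is given by \eqref{eq:star} if, and only if, $\cC$ is strongly $\XYZ$-Gorenstein.
\end{thmA}

A strongly $\XYZ$-Gorenstein Grothendieck category always has such a generator, so Theorem~A contains the theorem of \cite{EMP} for all Grothendieck categories. Theorem~A fails for general Grothendieck categories, and also for abelian categories with enough projective and injective objects. For arbitrary abelian categories we prove a converse to the theorem of \cite{EMP}.

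The main tool has no hypothesis on Gorenstein dimensions. For modules it reads as follows.

\begin{thmB}
Let $R$ be any ring, and $(\cA,\cB)$ a hereditary cotorsion pair in $\Mod(R)$ generated by a set. Then $\Mod(R)$ has a hereditary abelian model structure with $\cA$ as the cofibrant objects and the $(\cA\cap\cB,\cB)$-Gorenstein injective modules as the fibrant objects.
\end{thmB}

Model structures of this shape were obtained under finiteness of the relative Gorenstein dimensions by Xu \cite{Xu} and by Hu, Li, Wei, Yang and Ding \cite{HLWYD}. The latter authors also characterize that finiteness through the model structure. In \cite[Thm.~3.1]{EMP} these structures are built on the subcategory of objects of finite relative Gorenstein dimension.

Without finiteness, the case where $\cB$ is the class of injective modules is a theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. Estrada and Gillespie \cite{EG} extended it to Grothendieck categories with suitable generators, and to further acyclicity conditions on complexes of injectives. In these structures all objects are cofibrant. Gillespie \cite{Gi26} showed how to merge such a structure with a complete cotorsion pair whose right half consists of trivial objects. He obtained in this way the case of Theorem~B where $\cB$ is the class of FP-injective modules over a Ding--Chen ring. Becerril and P\'erez \cite{BP} study model structures attached to resolution dimensions relative to a Frobenius pair, under completeness assumptions.

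\subsection*{Organization}

Section~\ref{sec:prelims} states the results that we quote. In Section~\ref{sec:objects} we show that the intended cofibrant objects form a left Ext-orthogonal class (Proposition~\ref{prop:orthogonal}).

Section~\ref{sec:models} proves Theorem~B, as a necessary and sufficient criterion in any Grothendieck category (Theorem~\ref{thm:pair}). The result is then transported to Frobenius pairs at bounded distance from a deconstructible class (Theorem~\ref{thm:frobenius}).

In Section~\ref{sec:categories} we check that every relative Gorenstein category as in Theorem~A provides such a Frobenius pair. Theorem~A is the combination of Theorems~\ref{thm:main} and \ref{thm:converse}. We finish with examples, and with a one-sided version that we can prove only under Vop\v{e}nka's principle.

\subsection*{Notations and conventions}

We follow the notation of \cite{EMP}. The category $\cC$ is abelian, $\Ext$ is the Yoneda Ext, and $\cP$ and $\cI$ are the classes of projective and injective objects. Classes are closed under isomorphisms. Short exact sequences are written $A\mono B\epi C$. A class is \emph{generating} (resp., \emph{cogenerating}) if every object is a quotient (resp., a subobject) of one of its members. The cycles of a resolution or coresolution of $M$ are understood to include $M$.

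\section{Preliminaries}\label{sec:prelims}

\subsection*{Orthogonal classes and relative dimensions}

For $\cX\subseteq\cC$, the class $\cX^{\perp_1}$ (resp., $\cX^\perp$) consists of the $M$ with $\Ext^i(\cX,M)=0$ for $i=1$ (resp., for all $i\geq1$). We let $\pd_\cX(M)$ be the least $n\geq 0$ with $\Ext^{>n}(M,\cX)=0$, and $\resdim_\cX(M)$ the least length of an $\cX$-resolution of $M$. The objects with $\resdim_\cX(M)\leq n$ form the class $\cX^\wedge_n$, and $\cX^\wedge:=\bigcup_n\cX^\wedge_n$. The dual notations are ${}^{\perp_1}\cX$, ${}^\perp\cX$, $\id_\cX$ and $\cX^\vee$. The dimension of a class is the supremum over its members.

The classes of objects of finite projective and finite injective dimension are $\cP^{<\infty}$ and $\cI^{<\infty}$. We put $\FPD(\cC):=\pd(\cP^{<\infty})$ and $\FID(\cC):=\id(\cI^{<\infty})$.

\begin{lemma}\label{lem:finitistic}
If $\cL$ is cogenerating, then $\FID(\cC)\leq\pd(\cL)$. If $\cL$ is generating, then $\FPD(\cC)\leq\id(\cL)$.
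\end{lemma}

\begin{proof}
Let $0<\id(M)=p<\infty$, choose $N$ with $\Ext^p(N,M)\neq0$, and embed $N$ in $L\in\cL$. The map $\Ext^p(L,M)\to\Ext^p(N,M)$ is onto, so $p\leq\pd(L)$. The second assertion is dual.
\end{proof}

\subsection*{Chain complexes}

We write $\Ch(\cX)$ for the complexes with all terms in $\cX$, and $Z_m(K)$ for the cycles of $K$. A complex $K$ is \emph{$\Hom(\cX,-)$-acyclic} if $\Hom(X,K)$ is exact for all $X\in\cX$, and dually. Let $S^m(A)$ be $A$ placed in degree $m$, and $D^m(A)$ the identity of $A$ placed in degrees $m$ and $m-1$. There are standard isomorphisms
\begin{equation}\label{eq:disks}
\begin{aligned}
\Ext^1(D^m(A),K)&\cong\Ext^1(A,K_m),\\
\Ext^1(S^m(A),K)&\cong H_{m-1}\Hom(A,K)\quad\text{if }\Ext^1(A,K_m)=0.
\end{aligned}
\end{equation}

\subsection*{Frobenius pairs}

A class is \emph{left thick} if it is closed under extensions, direct summands and kernels of epimorphisms between its members. It is \emph{thick} if it is also closed under cokernels of monomorphisms between its members.

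A pair $(\cA,\omega)$ is \emph{left Frobenius} if $\cA$ is left thick, $\omega\subseteq\cA\cap\cA^\perp$ is closed under direct summands, and each $A\in\cA$ has a sequence $A\mono W\epi A'$ with $W\in\omega$ and $A'\in\cA$. The next statement is Auslander--Buchweitz theory \cite{AB}; see \cite[Thms.~2.8, 2.10 \& 2.11]{BMPS} and \cite[\S2]{BP}.

\begin{proposition}\label{prop:AB}
Let $(\cA,\omega)$ be a left Frobenius pair and $n\geq0$.
\begin{enumerate}
\item $\cA^\wedge$ is thick, and $\resdim_\cA(M)=\pd_\omega(M)$ for all $M\in\cA^\wedge$.
\item Each $M\in\cA^\wedge_n$ has sequences $H\mono A\epi M$ and $M\mono H'\epi A'$ with $A,A'\in\cA$ and $H,H'\in\omega^\wedge_n$.
\item $\cA^\wedge_n$ is left thick, and $\cA^\wedge_n\cap\cA^\perp=\omega^\wedge_n$.
\end{enumerate}
\end{proposition}

\subsection*{Cotorsion pairs and model structures}

A \emph{cotorsion pair} $(\cA,\cB)$ satisfies $\cA={}^{\perp_1}\cB$ and $\cB=\cA^{\perp_1}$, and its \emph{kernel} is $\cA\cap\cB$. It is \emph{complete} if every $M$ has sequences $B\mono A\epi M$ and $M\mono B'\epi A'$ with $A,A'\in\cA$ and $B,B'\in\cB$. It is \emph{hereditary} if $\cB=\cA^\perp$. A complete pair is hereditary exactly when $\cA$ is left thick, and then $(\cA,\cA\cap\cB)$ is a left Frobenius pair.

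A \emph{Hovey triple} $(\cQ,\cW,\cR)$ consists of a thick class $\cW$ and complete cotorsion pairs $(\cQ\cap\cW,\cR)$ and $(\cQ,\cW\cap\cR)$. It is \emph{hereditary} if both pairs are, and its \emph{kernel} is $\cQ\cap\cW\cap\cR$. We use the following facts.
\begin{enumerate}
\item[$\mathsf{(h1)}$] Hovey triples correspond bijectively to abelian model structures, with $\cQ$, $\cW$, $\cR$ as the cofibrant, trivial and fibrant objects. The structure is determined by $\cQ$ and $\cR$, and its weak equivalences are determined by $\cW$ \cite{Hovey,Gi16}.
\item[$\mathsf{(h2)}$] Two hereditary complete cotorsion pairs $(\cQ',\cR)$ and $(\cQ,\cR')$ with $\cQ'\subseteq\cQ$ and equal kernels come from a Hovey triple $(\cQ,\cW,\cR)$ \cite{Gi15}.
\item[$\mathsf{(h3)}$] The homotopy category is equivalent to $(\cQ\cap\cR)/{\sim}$, where $f\sim g$ if $f-g$ factors through an object of the kernel \cite[Thm.~2.6]{Gi16}.
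\end{enumerate}
Every hereditary Hovey triple satisfies
\begin{equation}\label{eq:trivial}
\cP^{<\infty}\cup\cI^{<\infty}\subseteq\cW.
\end{equation}
Indeed, if $\pd(M)\leq d$, the $d$-th syzygy in a $(\cQ\cap\cW)$-resolution of $M$ lies in ${}^{\perp_1}\cR\subseteq\cW$. The other containment is dual.

\subsection*{Deconstructible classes}

Let $\cC$ be a Grothendieck category. We write $\Filt(\cS)$ for the objects that are unions of continuous well-ordered chains of subobjects, starting at $0$, with successive quotients in $\cS$. A class is \emph{deconstructible} if it equals $\Filt(\cS)$ for a \emph{set} $\cS$. For instance, $\cC$ is deconstructible, with $\cS$ the quotients of a generator. The following results are in \cite[\S2]{SaSt} and \cite[Thm.~2.1, Prop.~2.9 \& Thm.~4.2]{St}.

\begin{proposition}\label{prop:dec}
Let $\cC$ be a Grothendieck category and $\cS$ a set of objects.
\begin{enumerate}
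\item \textup{(Eklof's lemma)} Every class ${}^{\perp_1}\cB$ is closed under filtrations.
\item If $\cS$ contains a set of generators, then $({}^{\perp_1}(\cS^{\perp_1}),\cS^{\perp_1})$ is a complete cotorsion pair. Its left half consists of the direct summands of objects of $\Filt(\cS)$, and is deconstructible. In particular, a generating deconstructible class closed under direct summands is the left half of a complete cotorsion pair.
\item If $\cL$ is deconstructible, so is the class of exact complexes in $\Ch(\cL)$.
\item \textup{(Hill's lemma)} Let $\kappa$ be an infinite regular cardinal such that some generator and all members of $\cS$ are ${<}\kappa$-presentable. Every $M\in\Filt(\cS)$ has families of subobjects $\cH_0\subseteq\cH$ with the following properties. The family $\cH$ is closed under arbitrary sums, and $H'/H\in\Filt(\cS)$ whenever $H\subseteq H'$ are in $\cH$. The family $\cH_0$ consists of ${<}\kappa$-presentable objects, is closed under sums of fewer than $\kappa$ members, and has sum $M$.
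\end{enumerate}
\end{proposition}

\section{Relative Gorenstein objects}\label{sec:objects}

In this section $\cC$ is any abelian category. Call $\omega\subseteq\cC$ \emph{self-orthogonal} if it is closed under finite direct sums and direct summands, and $\omega\subseteq\omega^\perp$. Let $\WGP_\omega$ be the class of objects with an $\omega$-coresolution whose cycles lie in ${}^\perp\omega$. Dually, $\WGI_\omega$ is the class of objects with an $\omega$-resolution whose cycles lie in $\omega^\perp$. Both are closed under extensions, by the horseshoe argument (compare \cite[Prop.~5.1]{AR}). Their intersection is $\Gor_\omega$, the class of cycles of exact complexes in $\Ch(\omega)$ that are both $\Hom(\omega,-)$-acyclic and $\Hom(-,\omega)$-acyclic.

\begin{remark}\label{rmk:basic} \
\begin{enumerate}
\item If $\id(\omega)<\infty$, dimension shifting shows that every object with an $\omega$-coresolution lies in $\WGP_\omega$. The dual holds if $\pd(\omega)<\infty$.
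\item If $(\cA,\cB)$ is a hereditary complete cotorsion pair with kernel $\omega$, iterating approximations gives $\cA\subseteq\WGP_\omega$ and $\cB\subseteq\WGI_\omega$.
\end{enumerate}
\end{remark}

\subsection*{G-admissible triples and their kernels}

A pair $(\cX,\cY)$ of classes closed under finite direct sums is \emph{GP-admissible} if $\cY\subseteq\cX^\perp$, the class $\cX$ is generating and closed under extensions, and each $X\in\cX$ embeds in an object of $\omega:=\cX\cap\cY$ with cokernel in $\cX$. The class $\GP_{(\cX,\cY)}$ consists of the cycles of exact $\Hom(-,\cY)$-acyclic complexes in $\Ch(\cX)$. By \cite[Thm.~3.32 \& Coroll.~3.33]{BMS},
\begin{equation}\label{eq:BMS}
\GP_{(\cX,\cY)}=\{M : M\text{ has an $\omega$-coresolution with cycles in }{}^\perp\cY\},
\end{equation}
and $(\GP_{(\cX,\cY)},\omega)$ is a left Frobenius pair if $\omega$ is closed under direct summands. Dually one has \emph{GI-admissible} pairs $(\cY,\cZ)$, with $\nu:=\cY\cap\cZ$. The class $\GI_{(\cY,\cZ)}$ consists of the cycles of exact $\Hom(\cY,-)$-acyclic complexes in $\Ch(\cZ)$.

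Following \cite{EMP}, the triple $\XYZ$ is \emph{G-admissible} if:
\begin{enumerate}
\item[$\mathsf{(ga1)}$] $(\cX,\cY)$ is GP-admissible and $(\cY,\cZ)$ is GI-admissible;
\item[$\mathsf{(ga2)}$] direct summands of objects of $\omega$, $\nu$ or $\cY$ stay in that class;
\item[$\mathsf{(ga3)}$] $\GP_{(\cX,\cY)}\subseteq{}^{\perp_1}\nu$ and $\GI_{(\cY,\cZ)}\subseteq\omega^{\perp_1}$;
\item[$\mathsf{(ga4)}$] the objects of $\GP_{(\cX,\cY)}$ have $\Hom(-,\nu)$-acyclic $\nu$-coresolutions, and those of $\GI_{(\cY,\cZ)}$ have $\Hom(\omega,-)$-acyclic $\omega$-resolutions.
\end{enumerate}
For such a triple, $\cC$ is \emph{$\XYZ$-Gorenstein} if $\id(\omega)<\infty$ and $\pd(\nu)<\infty$. It is \emph{strongly} so if also $\GP^\wedge_{(\cX,\cY)}=\cC=\GI^\vee_{(\cY,\cZ)}$.

The property of $\omega$ and $\nu$ that matters to us is a categorical form of the generalized tilting modules of Wakamatsu \cite{Wa}.

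\begin{definition}
A self-orthogonal class $\omega$ is a \textbf{Wakamatsu class} if $\WGP_\omega$ is generating and $\WGI_\omega$ is cogenerating.
\end{definition}

By \eqref{eq:BMS} and its dual, every Wakamatsu class $\omega$ gives a G-admissible triple $(\WGP_\omega,\omega,\WGI_\omega)$, which we call the \emph{associated triple}. In the other direction we have the following.

\begin{lemma}\label{lem:kernels}
If $\XYZ$ is G-admissible, then $\omega$ and $\nu$ are Wakamatsu classes. If $\cC$ is $\XYZ$-Gorenstein, then $\pd(\omega)\leq\pd(\nu)<\infty$ and $\id(\nu)\leq\id(\omega)<\infty$.
\end{lemma}

\begin{proof}
The class $\omega$ is self-orthogonal, and $\WGP_\omega$ contains the generating class $\cX$. An object $Z\in\cZ$ lies in $\omega^\perp$, and has a $\Hom(\omega,-)$-acyclic $\omega$-resolution by $\mathsf{(ga4)}$. Its syzygies lie in $\omega^{\perp_1}$ by acyclicity, and then in $\omega^\perp$ by induction. So $\WGI_\omega$ contains the cogenerating class $\cZ$. Dually, $\cZ\subseteq\WGI_\nu$ and $\cX\subseteq\WGP_\nu$.

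Now let $n=\id(\omega)<\infty$ and $W\in\omega\subseteq\WGP_\nu$. Take sequences $C^i\mono V^i\epi C^{i+1}$ with $C^0=W$, $V^i\in\nu$ and $C^i\in{}^\perp\nu$. Then
\[
\Ext^1(C^{n+1},C^n)\cong\Ext^{n+1}(C^{n+1},W)=0,
\]
so $C^n\in\nu$. Thus $W\in\nu^\vee$, and $\pd(W)\leq\pd(\nu)$. The other inequality is dual.
\end{proof}

\subsection*{An orthogonality description}

The next lemma is a truncated variant of the inductive construction in \cite{AB}.

\begin{lemma}\label{lem:approx}
Let $\omega$ be self-orthogonal, and $\cE$ a cogenerating class closed under extensions. Suppose that each $E\in\cE$ has a sequence $E'\mono W\epi E$ with $W\in\omega$ and $E'\in\cE$. Then for all $M\in\cC$ and $k\geq0$ there is an exact sequence
\[
0\to M\to E\to W^1\to\cdots\to W^k
\]
with $E\in\cE$ and $W^i\in\omega$. Moreover, $\Ext^1(E/M,U)=0$ for every $U\in\omega^\perp$ with $\id(U)\leq k$.
\end{lemma}

\begin{proof}
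Choose $M\mono E_0\epi N$ with $E_0\in\cE$. This settles $k=0$. For $k\geq1$, induction gives an exact sequence $0\to N\to E_1\to W^2\to\cdots\to W^k$. Choose $E'\mono W^1\epi E_1$ as in the hypothesis, and let $N'\subseteq W^1$ be the preimage of $N$. Then $W^1/N'\cong E_1/N$, so $0\to N'\to W^1\to\cdots\to W^k$ is exact.

The pullback $E:=E_0\times_NN'$ fits into sequences $E'\mono E\epi E_0$ and $M\mono E\epi N'$. The first shows $E\in\cE$, and the second gives the required sequence. The last assertion follows by dimension shifting.
\end{proof}

\begin{proposition}\label{prop:orthogonal}
Let $\omega$ be a Wakamatsu class with $n:=\id(\omega)<\infty$. Suppose that $\cE:=\omega^\perp\cap\cI^{<\infty}$ is cogenerating, as happens when $\cC$ has enough injective objects. Then:
\begin{enumerate}
\item $\WGP_\omega={}^\perp\cE$, and $(\WGP_\omega,\omega)$ is a left Frobenius pair.
\item $\WGP_\omega^\wedge=(\WGP_\omega)^\wedge_n=\{M:\pd_\cE(M)<\infty\}=\{M:\pd_\cE(M)\leq n\}$.
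\end{enumerate}
\end{proposition}

\begin{proof}
We first check that Lemma~\ref{lem:approx} applies to $\cE$. Let $U\in\cE$. Apply that lemma to the class $\WGI_\omega$, with $M=U$ and $k=\id(U)$. It gives a split monomorphism from $U$ to some $L\in\WGI_\omega$. Choose $W\epi L$ with $W\in\omega$ and kernel in $\omega^\perp$, and compose with a retraction $L\epi U$. Every morphism from an object of $\omega$ to $U$ lifts along the resulting epimorphism $W\epi U$. Its kernel therefore lies in $\omega^{\perp_1}$. Since $W,U\in\cE$, this kernel lies in $\cE$, as required.

(1) The containment $\WGP_\omega\subseteq{}^\perp\cE$ follows by dimension shifting along an $\omega$-coresolution. Conversely, let $M\in{}^\perp\cE$. By the previous paragraph, every morphism from $M$ to an object of $\cE$ factors through an object of $\omega$.

Lemma~\ref{lem:approx} with $k=n$ gives $u\colon M\mono E$ with $E\in\cE$ and $\Ext^1(E/M,\omega)=0$. Factor $u$ through some $v\colon M\to W$ with $W\in\omega$; then $v$ is monic. Every morphism from $M$ to an object of $\omega$ factors through $u$, hence through $v$. So every morphism from $M$ to an object of $\cE$ factors through $v$. This gives $\Ext^1(W/M,\cE)=0$, and the higher groups vanish because $M,W\in{}^\perp\cE$. Thus $W/M\in{}^\perp\cE$. Repeating the construction, and using $\omega\subseteq\cE$, we get $M\in\WGP_\omega$. The class ${}^\perp\cE$ is left thick, so we have a left Frobenius pair.

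(2) Since ${}^\perp\cE$ is generating, dimension shifting gives $\resdim_{{}^\perp\cE}(M)=\pd_\cE(M)$ for all $M$. When finite, this number equals $\pd_\omega(M)\leq n$ by Proposition~\ref{prop:AB}(1).
\end{proof}

\section{Relative Gorenstein model structures}\label{sec:models}

Throughout this section $\cC$ is a Grothendieck category. Our first goal is the following result. It implies Theorem~B by Proposition~\ref{prop:dec}(2). For $(\cA,\cB)=(\cC,\cI)$ it is due to \cite{SS,EG}.

\begin{theorem}\label{thm:pair}
Let $(\cA,\cB)$ be a hereditary cotorsion pair with kernel $\omega$, where $\cA$ is generating and deconstructible. The following are equivalent:
\begin{enumerate}
\item[(a)] There is a hereditary Hovey triple $(\cA,\cW,\GI_{(\omega,\cB)})$.
\item[(b)] ${}^{\perp_1}\GI_{(\omega,\cB)}$ contains a generator of $\cC$.
\end{enumerate}
Both hold if $\cC$ has a generator of finite projective dimension.
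\end{theorem}

\subsection*{Testing acyclicity on a set}

The class $\omega$ need not be the additive closure of a set. For complexes of injectives, this difficulty is overcome in \cite{EG} by accessibility. Here $\Hom(-,K)$ is not an exact functor, so we work inside a Hill family, where it is exact. The passage from filtrations to directed unions follows an idea of Gillespie \cite{Gi17}.

\begin{lemma}\label{lem:test}
Let $(\cA,\cB)$ be a cotorsion pair with kernel $\omega$ and $\cA$ deconstructible. There is a set $\omega_0\subseteq\omega$ such that every $\Hom(\omega_0,-)$-acyclic complex in $\Ch(\cB)$ is $\Hom(\omega,-)$-acyclic.
\end{lemma}

\begin{proof}
Write $\cA=\Filt(\cS)$ for a set $\cS$, so that $\cB=\cS^{\perp_1}$, and fix a generator $G$.

\emph{Step 1: $\cB$ is defined by a set of extension problems.} Consider all $S\in\cS$ and $I\subseteq\Hom(G,S)$ for which the canonical map $G^{(I)}\to S$ is epic. Let $J$ be the set of kernels $N\mono G^{(I)}$ of these maps. We claim that $B\in\cB$ if, and only if, morphisms into $B$ extend along all members of $J$. Necessity is clear. Conversely, given $B\mono E\epi S$, let $I$ be the set of morphisms $G\to S$ that lift to $E$. Then $G^{(I)}\to S$ is epic and lifts to $E$. So the given sequence is a pushout of $N\mono G^{(I)}\epi S$ along some $N\to B$, and it splits if this morphism extends.

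\emph{Step 2: choice of $\omega_0$.} Take an infinite regular cardinal $\kappa$ such that $G$, the members of $\cS$, and the domains and codomains in $J$ are ${<}\kappa$-presentable. Take $\lambda\geq\kappa+|J|$ such that $\lambda^{<\kappa}=\lambda$ and $|\Hom(X,Y)|\leq\lambda$ for all ${<}\kappa$-presentable $X,Y$. Let $\omega_0$ be a set of representatives of those objects of $\omega$ that are quotients of a coproduct of at most $\lambda$ many ${<}\kappa$-presentable objects.

Fix $W\in\omega$, with families $\cH_0\subseteq\cH$ as in Hill's lemma. Call $H\in\cH$ \emph{small} if it is a sum of at most $\lambda$ members of $\cH_0$. It is then a $\kappa$-directed union of at most $\lambda^{<\kappa}=\lambda$ members of $\cH_0$. Hence $|\Hom(N,H)|\leq\lambda$ for every ${<}\kappa$-presentable $N$.

Let $H$ be small. For each $N\mono F$ in $J$ and each $N\to H$, there is an extension $F\to W$, and it factors through a member of $\cH_0$. Adding these members to $H$ gives a small $H^+\supseteq H$. Iterate this operation $\kappa$ times, taking unions at limit stages. The union $H^*$ is small, and every morphism from a domain in $J$ to $H^*$ factors through an earlier stage. So $H^*\in\cB$ by Step~1. Also $H^*\in\cH$ lies in $\cA$. It follows that $W$ is a directed union of members of $\cH$ isomorphic to objects of $\omega_0$.

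\emph{Step 3: directed unions.} Let $K\in\Ch(\cB)$, and let $\cH_K$ be the family of those $H\in\cH$ for which $\Hom(H,K)$ is exact. It remains to show that $\cH_K$ is closed under directed unions. By Iwamura's lemma \cite[1.6 \& 1.7]{AdRo}, it suffices to treat well-ordered chains $(H_\alpha)$. By induction on the length, we may insert the unions at limit stages and assume that the chain is continuous, with $H_0=0$.

Since $H_{\alpha+1}/H_\alpha\in\cA$, the sequence of complexes
\[
\Hom(H_{\alpha+1}/H_\alpha,K)\mono\Hom(H_{\alpha+1},K)\epi\Hom(H_\alpha,K)
\]
is exact. Its first term is therefore an exact complex. By \eqref{eq:disks}, $\Ext^1(S^m(H_{\alpha+1}/H_\alpha),K)=0$ for all $m$. Eklof's lemma in $\Ch(\cC)$ gives $\Ext^1(S^m(\bigcup H_\alpha),K)=0$ for all $m$. That is, $\bigcup H_\alpha\in\cH_K$.
\end{proof}

The use of disks and spheres in the next proof is as in \cite{BGH}.

\begin{lemma}\label{lem:stalk}
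Let $(\cA,\cB)$ be a cotorsion pair with $\cA$ generating and deconstructible, and $\Sigma$ a set of pairs $(T,i)$ with $T\in\cA$ and $i\in\mathbb{Z}$. Put
\[
\cK:=\{K\in\Ch(\cB): H_i\Hom(T,K)=0\text{ for all }(T,i)\in\Sigma\}.
\]
Then $\cL:=\{A\in\cA:H_0\Hom(A,K)=0\text{ for all }K\in\cK\}$ is deconstructible.
\end{lemma}

\begin{proof}
Write $\cA=\Filt(\cS)$, where the set $\cS$ contains a generator. By \eqref{eq:disks}, $\cK$ is the right $\Ext^1$-orthogonal of the set
\[
\{D^m(X):X\in\cS,\ m\in\mathbb{Z}\}\cup\{S^{i+1}(T):(T,i)\in\Sigma\},
\]
which contains a set of generators of $\Ch(\cC)$. By Proposition~\ref{prop:dec}(2), ${}^{\perp_1}\cK$ is contained in $\Ch(\cA)$ and equals $\Filt(\cV)$ for a set $\cV$. By \eqref{eq:disks} again, $A\in\cL$ if, and only if, $S^1(A)\in{}^{\perp_1}\cK$. All subquotients of $S^1(A)$ are concentrated in degree $1$. Hence $\cL=\Filt\{V:S^1(V)\in\cV\}$.
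\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The pair $(\cA,\cB)$ is complete by Proposition~\ref{prop:dec}(2). Let $\cK$ be the class of exact $\Hom(\omega,-)$-acyclic complexes in $\Ch(\cB)$, and $\cR:=\GI_{(\omega,\cB)}$ the class of their cycles. Disks show that $\cB\subseteq\cR$. Splicing an $\omega$-resolution with an injective coresolution shows that $\WGI_\omega\subseteq\cR$. For $A\in\cA$, $K\in\cK$ and $i\geq0$ we have
\begin{equation}\label{eq:shift}
H_{m-1}\Hom(A,K)\cong\Ext^1(A,Z_m(K))\cong\Ext^{i+1}(A,Z_{m+i}(K)).
\end{equation}
It follows that $\cR\subseteq\omega^\perp$, and that
\[
\cA':={}^{\perp_1}\cR=\{A\in\cA:\Hom(A,K)\text{ is exact for all }K\in\cK\}.
\]
In particular $\omega\subseteq\cA'$. Also, if a short exact sequence has all terms in $\cA$ and two of them in $\cA'$, then the third is in $\cA'$.

(a) $\Rightarrow$ (b): The class $\cA'=\cA\cap\cW$ is generating, so one of its members maps onto a generator, and is itself a generator.

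(b) $\Rightarrow$ (a): Let $G\in\cA'$ be a generator, and take $\omega_0$ from Lemma~\ref{lem:test}. Every $\Hom(G,-)$-acyclic complex is exact. So $\cK$ consists precisely of the $\Hom(\omega_0\cup\{G\},-)$-acyclic complexes in $\Ch(\cB)$. As $\cK$ is closed under shifts, Lemma~\ref{lem:stalk} shows that $\cA'$ is deconstructible. It is also generating and left thick. Hence it is the left half of a hereditary complete cotorsion pair $(\cA',\cR')$, and $\cR\subseteq\cR'$.

Clearly $\omega\subseteq\cA'\cap\cR'$. Conversely, let $A\in\cA'\cap\cR'$, and take $A\mono W\epi A_1$ with $W\in\omega$ and $A_1\in\cA$. Then $A_1\in\cA'$, so the sequence splits and $A\in\omega$. Thus $(\cA',\cR')$ has kernel $\omega$. By Remark~\ref{rmk:basic}(2), $\cR'\subseteq\WGI_\omega\subseteq\cR$, so $\cR'=\cR$. Now apply $\mathsf{(h2)}$ to $(\cA',\cR)$ and $(\cA,\cB)$.

Finally, let $G$ be a generator with $\pd(G)\leq d$. The $d$-th syzygy in an $\cA$-resolution of $G$ lies in ${}^{\perp_1}\cB=\cA$. By Proposition~\ref{prop:AB}(2) there is a sequence $H\mono G'\epi G$ with $G'\in\cA$ and $H\in\omega^\wedge_d$. Since $\cR\subseteq\omega^\perp$, we get $\Ext^{d+1}(H,\cR)=0$, and hence $\Ext^{d+1}(G',\cR)=0$. By \eqref{eq:shift}, the generator $G'$ lies in $\cA'$.
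\end{proof}

\subsection*{Model structures from Frobenius pairs}

We shall not know that our intended class of cofibrant objects is deconstructible. The next result only asks this of a bounded enlargement of it. Step~2 of the proof adapts the merging argument of \cite[\S3]{Gi26}.

\begin{theorem}\label{thm:frobenius}
Suppose that $\cC$ has a generator of finite projective dimension. Let $(\cA,\omega)$ be a left Frobenius pair such that $\cA$ is generating and $\cD:=\cA^\wedge_n$ is deconstructible for some $n\geq0$. Then there is a hereditary Hovey triple $(\cA,\cW,\WGI_\omega)$ with kernel $\omega$. The class $\cW$ depends only on $\cD$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:AB}(3) and \ref{prop:dec}(2), $(\cD,\cD^\perp)$ is a hereditary complete cotorsion pair. Its kernel $\mu$ satisfies $\mu\subseteq\cD\cap\cA^\perp=\omega^\wedge_n$. Theorem~\ref{thm:pair} gives a hereditary Hovey triple $(\cD,\cW,\cF)$ with $\cF=\GI_{(\mu,\cD^\perp)}$. This defines $\cW$ in terms of $\cD$ alone.

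\emph{Step 1: $\cA^\perp\subseteq\cW$.} If $B\in\cA^\perp$, then $\Ext^{>n}(\cD,B)=0$. So every $n$-th injective cosyzygy of $B$ lies in $\cD^\perp$. Since $\cI\subseteq\cD^\perp\subseteq\cW$ and $\cW$ is thick, $B\in\cW$. In particular $\omega^\wedge\subseteq\cW$.

\emph{Step 2: the cotorsion pairs.} Let $(\cA_0,\cD_0)$ be either $(\cA,\cD)$ or $(\cA\cap\cW,\cD\cap\cW)$. By Proposition~\ref{prop:AB}(2) and Step~1, each $D\in\cD_0$ has an epimorphism $p_D\colon A_D\epi D$ with $A_D\in\cA_0$ and kernel in $\omega^\wedge\subseteq\cA_0^\perp$.

Given $M$, take sequences $E\mono D\epi M$ and $M\mono E'\epi D'$ with $D,D'\in\cD_0$ and $E,E'\in\cD_0^\perp\subseteq\cA_0^\perp$. Compose the first with $p_D$, and pull the second back along $p_{D'}$. We obtain
\[
B\mono A_D\epi M\qquad\text{and}\qquad M\mono B'\epi A_{D'},
\]
where $B$ and $B'$ are extensions of objects of $\cA_0^\perp$. Both $\cA_0$ and $\cA_0^\perp$ are closed under direct summands, so $(\cA_0,\cA_0^\perp)$ is a hereditary complete cotorsion pair.

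Put $\cR:=(\cA\cap\cW)^\perp$. By Step~1, $\cA^\perp\subseteq\cW\cap\cR$. Conversely, let $M\in\cW\cap\cR$, and take $M\mono B\epi A$ with $B\in\cA^\perp$ and $A\in\cA$. Then $A\in\cW$, the sequence splits, and $M\in\cA^\perp$. Hence $(\cA,\cW,\cR)$ is a hereditary Hovey triple, with kernel $\cA\cap\cA^\perp=\omega$.

\emph{Step 3: the fibrant objects.} Remark~\ref{rmk:basic}(2) gives $\cR\subseteq\WGI_\omega$. Let $M\in\WGI_\omega$. Splicing as before, $M=Z_0(K)$ for an exact $K\in\Ch(\cA^\perp)$ with all cycles in $\omega^\perp$. Choose injective coresolutions of the cycles, and apply the horseshoe lemma to each $Z_m(K)\mono K_m\epi Z_{m-1}(K)$. This yields an exact complex $K'$ whose terms and cycles are $n$-th cosyzygies of those of $K$.

The terms of $K'$ lie in $\cD^\perp$ by Step~1. Its cycles lie in $\mu^\perp$, because $\mu\subseteq\omega^\wedge_n$. So these cycles belong to $\cF$. For $A\in\cA\cap\cW\subseteq\cD\cap\cW$ we conclude that
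\[
\Ext^1(A,M)\cong\Ext^{n+1}(A,Z_n(K))\cong\Ext^1(A,Z_n(K'))=0.
\]
Thus $M\in\cR$.
\end{proof}

A first consequence dispenses with the class $\cZ$ altogether. Apart from the description of the fibrant objects, it can also be obtained by combining \cite{EG} and \cite{Gi26}. Write $\GI:=\GI_{(\cI,\cI)}$.

\begin{corollary}
Suppose that $\cC$ has a generator of finite projective dimension. Let $(\cX,\cY)$ be GP-admissible, with $\omega$ closed under direct summands and $\cC=(\GP_{(\cX,\cY)})^\wedge_n$ for some $n$. Then $({}^\perp\cY,{}^\perp\GI,\WGI_\omega)$ is a hereditary Hovey triple, with homotopy category $\Gor_\omega/{\sim}\simeq\GI/{\sim}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:AB}(1), $\GP_{(\cX,\cY)}={}^\perp\omega$. The classes ${}^\perp\cY$ and $\WGP_\omega$ lie between these two, so all four agree. Apply Theorem~\ref{thm:frobenius} with $\cD=\cC$, where $\cW={}^\perp\GI$, and then $\mathsf{(h1)}$ and $\mathsf{(h3)}$.
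\end{proof}

\section{Relative Gorenstein categories}\label{sec:categories}

\subsection*{Model structures on relative Gorenstein categories}

In this subsection $\cC$ is a Grothendieck category with a generator $G$ such that $d:=\pd(G)<\infty$. The axioms of a G-admissible triple involve no sets of generators and no infinite coproducts. Nevertheless, they produce a deconstructible class.

\begin{lemma}\label{lem:pd}
For every $m\geq0$ there is a deconstructible class $\cL$ that contains all objects of projective dimension at most $m$ and satisfies $\pd(\cL)\leq m+d$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stalk} to $(\cC,\cI)$ and $\Sigma=\{(G,i):i\leq m\}$. Each $K\in\cK$ is exact in degrees $\leq m$, so $H_0\Hom(A,K)\cong\Ext^{m+1}(A,Z_{m+1}(K))$. Hence $A\in\cL$ whenever $\pd(A)\leq m$.

For any $M$, let $K$ be a deleted injective coresolution of $M$ with first term in degree $m+d+1$. Then $H_i\Hom(-,K)\cong\Ext^{m+d+1-i}(-,M)$ for $i\leq m$. So $K\in\cK$, and therefore $\Ext^{m+d+1}(\cL,M)=0$.
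\end{proof}

\begin{proposition}\label{prop:D}
Let $\omega$ be a Wakamatsu class with $n:=\id(\omega)<\infty$ and $\pd(\omega)<\infty$. Then $\cD:=(\WGP_\omega)^\wedge_n$ is deconstructible. It consists of the objects having a coresolution whose terms have uniformly bounded projective dimension. In particular, $\cD$ does not depend on $\omega$.
\end{proposition}

\begin{proof}
Let $\cE=\omega^\perp\cap\cI^{<\infty}$. By Proposition~\ref{prop:orthogonal}, $\cD=\{M:\Ext^{>n}(M,\cE)=0\}$ and $\cP^{<\infty}\subseteq\cD$. Eklof's lemma, applied to injective cosyzygies of the objects of $\cE$, shows that $\cD$ is closed under filtrations.

Suppose that $M$ has a $\cD$-coresolution, with cycles $M=C^0,C^1,\dots$. For $E\in\cE$ and $i>n$ we have $\Ext^i(M,E)\cong\Ext^{i+k}(C^k,E)$, which vanishes for large $k$. So $M\in\cD$.

Conversely, by Proposition~\ref{prop:AB}(2), every $M\in\cD$ embeds in an object of $\omega^\wedge_n$ with cokernel in $\WGP_\omega$. So $M$ has a coresolution by objects of projective dimension at most $m:=\max\{n+\pd(\omega),d\}$. This proves the description of $\cD$.

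Take $\cL$ from Lemma~\ref{lem:pd} for this $m$. Then $\cL\subseteq\cD$, and $\cL$ is generating because it contains $G$ and is closed under coproducts. By the above, $\cD$ is exactly the class of objects $Z_0(K)$ with $K$ an exact complex in $\Ch(\cL)$. By Proposition~\ref{prop:dec}(3), these complexes form a class $\Filt(\cV)$ with $\cV$ a set. The functor $Z_0$ preserves directed unions, and short exact sequences of exact complexes. Hence $\cD\subseteq\Filt\{Z_0(V):V\in\cV\}\subseteq\cD$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cC$ be a Grothendieck category with a generator of finite projective dimension, and suppose that $\cC$ is $\XYZ$-Gorenstein.
\begin{enumerate}
\item There are hereditary Hovey triples
\[
(\WGP_\omega,\cW,\WGI_\omega)\qquad\text{and}\qquad(\WGP_\nu,\cW,\WGI_\nu),
\]
with kernels $\omega$ and $\nu$. The first gives the unique abelian model structure whose cofibrant objects are those with an $\omega$-coresolution and whose fibrant objects are those with an $\omega$-resolution. The same holds for the second, with $\nu$ in place of $\omega$.
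\item The class $\cW$ contains $\cP^{<\infty}\cup\cI^{<\infty}$. It is the same for all triples relative to which $\cC$ is Gorenstein.
\item All these model structures have the same weak equivalences. Their homotopy category is equivalent to both $\Gor_\omega/{\sim}$ and $\Gor_\nu/{\sim}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kernels}, $\omega$ and $\nu$ are Wakamatsu classes of finite projective and injective dimension. By Propositions~\ref{prop:orthogonal} and \ref{prop:D}, Theorem~\ref{thm:frobenius} applies to $(\WGP_\omega,\omega)$ and to $(\WGP_\nu,\nu)$, with a class $\cD$ that depends only on $\cC$. This gives the two triples and the independence of $\cW$. The remaining assertions follow from Remark~\ref{rmk:basic}(1), \eqref{eq:trivial}, $\mathsf{(h1)}$ and $\mathsf{(h3)}$.
\end{proof}

Explicitly, $M\in\cW$ if, and only if, there is a sequence $B\mono A\epi M$ with $A\in{}^\perp\WGI_\omega$ and $B\in(\WGP_\omega)^\perp$.

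\subsection*{The strongly Gorenstein case}

We return to arbitrary abelian categories and determine when the triple \eqref{eq:star} can be used.

\begin{theorem}\label{thm:converse}
For a G-admissible triple $\XYZ$ in an abelian category $\cC$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cC$ is strongly $\XYZ$-Gorenstein.
\item[(b)] $({}^\perp\cY,\cI^{<\infty},\omega^\perp)$ is a Hovey triple and $\FID(\cC)<\infty$.
\end{enumerate}
If $\cC$ has countable products and coproducts, the condition $\FID(\cC)<\infty$ may be omitted from \textup{(b)}. When \textup{(a)} and \textup{(b)} hold,
\[
{}^\perp\cY=\WGP_\omega,\qquad\omega^\perp=\WGI_\omega\qquad\text{and}\qquad\cI^{<\infty}=\cP^{<\infty}.
\]
\end{theorem}

\begin{proof}
Write $(\cQ,\cW,\cR):=({}^\perp\cY,\cI^{<\infty},\omega^\perp)$. If this is a Hovey triple, then it is hereditary, because $\cQ$ and $\cQ\cap\cW$ are left thick.

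(a) $\Rightarrow$ (b): As $\nu\subseteq\omega^\perp$, we have a Hovey triple by \cite[Thm.~4.41]{EMP}. Let $n=\id(\omega)$. By Proposition~\ref{prop:AB}, $\omega^\wedge_n$ is cogenerating. Lemmas~\ref{lem:finitistic} and \ref{lem:kernels} give $\FID(\cC)\leq n+\pd(\omega)<\infty$.

(b) $\Rightarrow$ (a): Let $e:=\FID(\cC)$. The class $\cE:=\omega^\perp\cap\cI^{<\infty}=\cQ^{\perp_1}$ is cogenerating and contains $\cY$. So $\id(\omega)\leq\id(\cY)\leq e$. Proposition~\ref{prop:orthogonal} gives $\WGP_\omega={}^\perp\cE={}^\perp\cY$. By \eqref{eq:BMS}, this class is $\GP_{(\cX,\cY)}$. Since $\id(\cE)\leq e$, the same proposition gives $\cC=\GP^\wedge_{(\cX,\cY)}$.

Next, let $M\in\cW$. The $e$-th syzygy in a $(\cQ\cap\cW)$-resolution of $M$ lies in ${}^\perp\cY\cap\cW=\cQ\cap\cW$. Hence $\Ext^{>e}(M,\cR)=0$. Every $N$ has a sequence $N\mono F\epi L$ with $F\in\cR$ and $\id(L)\leq e$, so $\Ext^{e+2}(M,N)=0$. Thus $\cW\subseteq\cP^{<\infty}$. As $\cW$ is generating, Lemma~\ref{lem:finitistic} gives $\FPD(\cC)\leq e$. In particular, $\pd(\nu)\leq\pd(\cY)\leq e$.

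The class ${}^\perp\nu\cap\cP^{<\infty}$ contains $\cQ\cap\cW$, so it is generating, and it has projective dimension at most $e$. The dual of Proposition~\ref{prop:orthogonal} gives $\cC=\WGI_\nu^\vee$. Since $\pd(\cY)<\infty$ and $\nu\subseteq\cY^\perp$, every object with a $\nu$-resolution lies in $\cY^\perp$. So $\WGI_\nu=\GI_{(\cY,\cZ)}$ by the dual of \eqref{eq:BMS}. This proves (a).

Assume now that (a) and (b) hold. We have seen that $\cQ=\WGP_\omega$, so the kernel $\cQ\cap\cQ^\perp$ is $\omega$. By Remark~\ref{rmk:basic}(2), $\omega^\perp=\WGI_\omega$. We have also seen that $\cI^{<\infty}\subseteq\cP^{<\infty}$, and \eqref{eq:trivial} gives the reverse containment.

Finally, suppose that $(\cQ,\cW,\cR)$ is a Hovey triple and that countable products and coproducts exist. The class $\cQ\cap\cW={}^{\perp_1}\cR$ is closed under existing coproducts. If it contained objects $A_i$ with $\id(A_i)\geq i$ for all $i$, then $\bigoplus_iA_i\in\cW$ would have infinite injective dimension. So $\id(\cQ\cap\cW)<\infty$. Using products, $\id(\cW\cap\cR)<\infty$. Every $M\in\cW$ has a sequence $B\mono A\epi M$ with $A\in\cQ\cap\cW$ and $B\in\cW\cap\cR$. Hence $\FID(\cC)<\infty$.
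\end{proof}

Theorems~\ref{thm:main} and \ref{thm:converse} prove Theorem~A. They also show that a strongly $\XYZ$-Gorenstein Grothendieck category has a generator of finite projective dimension, since $\cW=\cP^{<\infty}$ is generating.

\subsection*{Examples and limits of the hypotheses}

Let $k$ be a finite field and $R:=k[\varepsilon]/(\varepsilon^2)$. We describe each example through a Wakamatsu class, and use its associated triple. Note that $\cP$ (resp., $\cI$) is a Wakamatsu class whenever there are enough projective (resp., injective) objects.

\begin{example}[categories outside the scope of \cite{EMP}]\label{ex:new} \
\begin{enumerate}
\item Let $\cC$ be the Grothendieck category of complexes $X_0\to X_{-1}\to\cdots$ of $R$-modules. It has a projective generator. Its projective objects are the complexes $\bigoplus_{m\leq0}D^m(P_m)$ with $P_m$ free, and they are injective. So Theorem~\ref{thm:main} applies to $\omega=\cP$. The object $S^0(R)$ is injective, and none of its syzygies $S^{-m}(R)$ is projective. By Theorem~\ref{thm:converse}, $\cC$ is not strongly Gorenstein relative to \emph{any} triple.

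Here $\WGP_\omega=\Gor_\omega$ is the class of exact complexes. Indeed, for exact $X$, embeddings $X_{m-1}\mono P_m$ into free modules induce an embedding of $X$ in $\bigoplus_{m\leq0}D^m(P_m)$, with exact cokernel. Conversely, a sequence $X\mono P\epi X'$ with $P\in\cP$ gives $H_m(X)\cong H_{m+1}(X')$, so a projective coresolution forces $X$ to be exact. The non-projective exact complex $k\mono R\epi k$ shows that the homotopy category is nonzero.

\item Let $\Lambda$ be a finite-dimensional algebra of infinite dominant dimension. The projective-injective modules form a Wakamatsu class in $\Mod(\Lambda)$, to which Theorem~\ref{thm:main} applies. If $\Lambda$ is not self-injective, then $\id(\Lambda)=\infty$, and again no triple makes $\Mod(\Lambda)$ strongly Gorenstein. Such algebras are constructed in \cite{OAI}.
\end{enumerate}
\end{example}

\begin{example}[enough projectives and injectives do not suffice]
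Let $\cC$ consist of the bounded complexes $X_0\to X_{-1}\to\cdots$ of finitely generated $R$-modules. It has enough projective and injective objects. As in Example~\ref{ex:new}(1), $\omega=\cP$ has $\pd(\omega)=\id(\omega)=0$, and $\WGP_\omega$ is the class of exact complexes. We claim that this is not the class of cofibrant objects of any abelian model structure.

Otherwise there is $p\colon X\to S^0(k)$, with $X$ exact, through which every morphism from an exact complex to $S^0(k)$ factors. Choose $j\geq1$ with $X_m=0$ for $m\leq-j$. Let $T$ be the exact complex $k\mono R\to\cdots\to R\epi k$ with the copies of $R$ in degrees $-1,\dots,-j$. There is then $f\colon T\to X$ with $p_0f_0=1_k$.

Put $s_m=0$ for $m\leq-j$. Since $X$ is exact and $R$ is projective, we successively find $s_m\colon T_m\to X_{m+1}$ with $f_m=\partial s_m+s_{m-1}\partial$ for $-j<m\leq-1$. Then $\partial(f_0-s_{-1}\partial)=0$. The map $X_0\to X_{-1}$ is monic, so $f_0=s_{-1}\partial$. Thus $1_k$ factors through $R$, which is impossible.
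\end{example}

\begin{example}[the generator cannot be dispensed with]
Let $\cG_0$ be the category of bounded complexes of finite-dimensional $k$-vector spaces in degrees $\geq0$. In it, $S^0(k)$ is projective. The finite sums of disks $D^m(k)$ with $m\geq1$ are projective and injective, and every object embeds in one. Forgetting the grading, and letting $\varepsilon$ act as the differential, gives an exact functor $F\colon\cG_0\to\modu(R)$ that sends these disks to $R$.

Put $\cG_n:=\modu(R)^n\times\cG_0$. Let $\cG$ be the direct limit of these categories along the faithful exact functors
\[
\cG_n\to\cG_{n+1},\qquad(M_1,\dots,M_n,X)\mapsto(M_1,\dots,M_n,FX,X).
\]
These functors preserve projective-injective objects, and every short exact sequence in $\cG$ comes from some $\cG_n$. So $\cG$ is an essentially countable abelian category whose class $\cJ$ of projective-injective objects is cogenerating.

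Let $\cC:=\operatorname{Ind}(\cG)$, a Grothendieck category with $\cG$ as its finitely presented objects. Every epimorphism $N\epi X$ with $X\in\cG$ remains epic after composing with a suitable $N'\to N$, where $N'\in\cG$. In particular, the objects of $\cJ$ are projective in $\cC$.

We claim that $\pd(\cI)\leq1$. Let $E\in\cI$. Every morphism from an object of $\cG$ to $E$ factors through $\cJ$, so $E$ is a direct limit of objects of $\cJ$. The category of such direct limits is equivalent to that of flat $\cJ$-modules, compatibly with direct limits \cite[Thms.~1.4 \& 4.1]{CB}. A flat module over a countable category is filtered by countably presented flat modules, so it has a projective resolution of length one. This resolution is a direct limit of split sequences of flat modules. It therefore corresponds to an exact sequence $P_1\mono P_0\epi E$ in $\cC$, where the $P_i$ are summands of coproducts of objects of $\cJ$. This proves the claim. Hence $\cC$ is Gorenstein relative to the triple associated with $\omega=\cI$.

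Suppose that the objects with an $\cI$-resolution were the fibrant objects of an abelian model structure. For each $i\geq1$, the $i$-th coordinate exhibits $\Mod(R)$ as a direct factor of $\cC$; write $N_i$ for the component of $N$ in it. The module $k$ in this factor is fibrant. So a trivially cofibrant $N$ has $\Ext^1_R(N_i,k)=0$, and $k$ is not a direct summand of any $N_i$.

Let $S\in\cG$ be the image of $S^0(k)\in\cG_0$, so that $S_i=k$ for all $i$. Choose $N\epi S$ with $N$ trivially cofibrant, and $N'\to N$ with $N'\in\cG$ and $N'\to S$ epic. The latter epimorphism comes from some $\cG_n$. Its $\cG_0$-component splits, since $S^0(k)$ is projective there. For $i>n$, the composite $N'_i\to N_i\to k$ therefore splits, a contradiction.
\end{example}

\begin{example}[G-admissibility alone does not suffice]
In $\cC=\Ch(\Mod(k))$, let $\omega$ consist of the complexes whose homology is finite-dimensional and concentrated in degree $0$. For $i\geq1$, the group $\Ext^i(X,Y)$ consists of the homotopy classes of maps $X\to Y[i]$. So $\omega$ is self-orthogonal. It contains all contractible complexes, and is thus a Wakamatsu class.

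If $S^0(V)\in\WGP_\omega$, there is a map $S^0(V)\to W$ with $W\in\omega$ through which all maps $S^0(V)\to S^0(k)$ factor. Then $V\to H_0(W)$ is injective, so $\dim V<\infty$. Hence $\WGP_\omega$ is not closed under coproducts, and cannot be a class of cofibrant objects.
\end{example}

\begin{remark}
In the last example both $\id(\omega)$ and $\pd(\omega)$ are infinite. We do not know whether, in ZFC, the condition $\id(\omega)<\infty$ alone yields a Hovey triple $(\WGP_\omega,\cW,\WGI_\omega)$ for a G-admissible triple in a category as in Theorem~A. It does under Vop\v{e}nka's principle, with global choice. We use the principle in this form: in any sequence of structures of one signature indexed by all ordinals, some term embeds in a later one.

By Propositions~\ref{prop:orthogonal} and \ref{prop:AB}(1) and Eklof's lemma, $\cD=\WGP_\omega^\wedge=(\WGP_\omega)^\wedge_{\id(\omega)}$ is thick and closed under filtrations. There is a set $\cS\subseteq\cD$ of nonzero objects such that every nonzero object of $\cD$ has a subobject isomorphic to one of them. Otherwise we could choose nonzero $D_\alpha\in\cD$, for all ordinals $\alpha$, none of which embeds in a later one. By the Gabriel--Popescu theorem, this contradicts the principle for the $\operatorname{End}(G)$-modules $\Hom(G,D_\alpha)$, where $G$ is a generator.

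The quotient of an object of $\cD$ by an $\cS$-filtered subobject is again in $\cD$. Transfinite induction now gives $\cD=\Filt(\cS)$, and Theorem~\ref{thm:frobenius} applies.
\end{remark}

\end{document}
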